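\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\W}{\widetilde W}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\tp}{\tilde\varpi}
\newcommand{\und}{\underline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Local models and inversion]{Local models of Shimura varieties\\ and inversion in the loop group}
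\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Pappas and Zhu on local models for tamely ramified groups. The first says that a local model is normal and that its special fiber is the reduced admissible locus. We prove it directly in mixed characteristic, without the coherence conjecture and without $\ell$-adic sheaves. The second is Kottwitz's conjecture that the semi-simple trace of Frobenius on the nearby cycles is central. We prove it without convolving any sheaves. Both proofs combine a change of parahoric subgroup with the symmetry $g\mapsto g^{-1}$ of the loop group.
\end{abstract}

\maketitle

{\footnotesize Key words: local model, admissible set, affine Schubert variety, Grothendieck group, Hecke algebra.}

\bigskip
\centerline{\sc Contents}
\medskip

\noindent \phantom{\S 1.} \ Introduction\\
\S 1. \ Preliminaries\\
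\S 2. \ Loop groups and local models\\
\S 3. \ The special fibers\\
\S 4. \ Nearby cycles and centrality\\
\S 5. \ Appendix: Schemes over a discrete valuation ring\\
\phantom{\S 1.} \ References

\section*{Introduction}

Local models are projective schemes that describe the singularities of Shimura varieties at primes of parahoric level. Let $F$ be a $p$-adic field with integers $\O$, and let $G$ be a connected reductive group over $F$ which splits over a tamely ramified extension. Fix a parahoric subgroup of $G(F)$ and a geometric conjugacy class $\{\mu\}$ of cocharacters, with field of definition $E$. We do not assume that $\mu$ is minuscule. Pappas and Zhu \cite{PZ} extend the parahoric group scheme to a group scheme $\Gg$ over $\O[u]$. The affine Grassmannian of $\Gg$ degenerates that of $G$ to an affine flag variety in characteristic $p$. The local model $M_{\Gg,\mu}$ over $\O_E$ is the closure, in this family, of the Schubert variety of $\mu$. The main theorem on its structure is the following (\cite[Theorems 0.1, 8.1, 8.3]{PZ}).\footnote{We use the numbering of the arXiv version of \cite{PZ}, in which the introduction has no number.}

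\begin{thm}\label{thmA}
Assume $p\nmid|\pi_1(G_{\rm der})|$. Then $M_{\Gg,\mu}$ is normal and its special fiber is reduced. The geometric special fiber is equal, as a closed subscheme of the affine flag variety, to the reduced union of the Schubert varieties indexed by the $\mu$-admissible set. Its irreducible components are normal, Cohen-Macaulay and Frobenius split.
\end{thm}

In \cite{PZ} this is deduced from the coherence conjecture of Pappas and Rapoport \cite{PR}, which was proved by Zhu \cite{Zhu}. Zhu works with a second family, in equal characteristic. He finds the points of its special fiber by means of nearby cycles and central sheaves, and he obtains reducedness from a Frobenius splitting of the whole family. Gleason and Louren\c{c}o \cite[\S 2]{GL}, following \cite{LLHLM}, replaced this splitting by a much shorter argument with loop rotation. They still need to know the points of the special fiber beforehand, and they take this from the study of nearby cycles in \cite{AGLR}. Moreover, loop rotation is available only in equal characteristic, so a further step is needed to reach $p$-adic fields. For extensions of the theorem to more groups, and for the Cohen-Macaulay property of the whole model, see \cite{HRi}, \cite{FHLR}, \cite{CL}, \cite{HSY}.

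The proof given here stays over the $p$-adic base and determines the points and the scheme structure of the special fiber together. It uses no $\ell$-adic sheaves, no second family, no central charges of line bundles, and no reduction to simple groups. Its one deep input, which is also an input of the proofs just described, is the theorem of Faltings and Pappas-Rapoport on Schubert varieties over a field (Theorem \ref{FPR}). From \cite{PZ} we take only the construction of the objects that the statement is about, namely the group schemes and their affine Grassmannians.

Here is the argument. Let $\NN$ be the ideal of the admissible locus in the special fiber at Iwahori level, and suppose $\NN\neq0$. In the Grothendieck group of coherent sheaves, $\NN$ pushes forward to the corresponding ideal at any larger parahoric. Also, inversion in the loop group exchanges the ideals for $\mu$ and $-\mu$. Apply these two facts to the parahoric of a simple reflection $s$. We find that if $w$ indexes a cell of top dimension in the support of $\NN$, and $ws>w$, then so does $sws$. This forces these cells to be indexed by a union of Weyl orbits of translations. One of them is therefore not contracted by the projection to a special vertex. At a special vertex, however, the admissible locus is a single normal variety, and the ideal vanishes by Hironaka's lemma. The generic reducedness needed for that lemma comes from a torus action.

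The same two facts give the other main theorem of \cite{PZ}, which needs no condition on $\pi_1(G_{\rm der})$ (\cite[Theorems 0.3, 9.14]{PZ}). Let $\Fq$ contain the residue field of $E$, and let $\FF_\mu$ be the $\ell$-adic intersection complex of the generic fiber of $M_{\Gg,\mu}$.

\begin{thm}\label{thmB} {\rm (Kottwitz's conjecture)}
The semi-simple trace of Frobenius on ${\rm R}\Psi(\FF_\mu)$ lies in the center of the Hecke algebra of $\Gg(\Fq((u)))$ with respect to $\Gg(\Fq[[u]])$.
\end{thm}

The proof in \cite{PZ} follows Gaitsgory \cite{Ga} and Haines-Ng\^o \cite{HN}. It constructs a commutativity isomorphism of sheaves, using a Beilinson-Drinfeld Grassmannian and two convolution Grassmannians. Our proof uses proper and smooth base change and the trace formula. It does not recover that isomorphism, or the results of \cite{PZ} on monodromy.

Several ingredients have earlier sources. The Grothendieck group of a flag variety is a form of the $0$-Hecke algebra (cf. \cite{KK}), and the sum over the admissible set is known to be central in this algebra (see \cite{Ol}, \cite[\S 4]{He}). Cass \cite{Ca} explained this centrality geometrically by using Zhu's results; we go in the opposite direction. The study of terms of top length follows He's determination of the center in \cite[\S 4]{He}. The combinatorial Lemma \ref{comb}, for which we give a direct proof, is essentially due to Rostami \cite{Ro}. Hironaka's lemma is used at special vertices in \cite{PR3} and \cite{Zhu}, and the smoothness of local models along the extreme cells is found in \cite{Zhu} and \cite{Ri2}. Inversion is familiar from the geometric Satake equivalence. What we add is the use of inversion and of the class of $\NN$ to turn these ingredients into proofs of the two theorems.

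In \S 1 we collect facts on Iwahori-Weyl groups and Schubert varieties. In \S 2 we recall the definition of local models and discuss inversion. Theorem \ref{thmA} is proved in \S 3 and Theorem \ref{thmB} in \S 4; these two sections are independent. The appendix proves two general lemmas used in \S 3.

\smallskip

\noindent{\bf Notations:} We fix a uniformizer $\varpi$ of $\O$. We write $\breve F$ for the completed maximal unramified extension of $F$, $\breve\O$ for its integers and $k=\overline{\mathbb F}_p$ for its residue field. Choose $e$ prime to $p$ such that $G$ splits over $\tilde F=\breve F(\tp)$, where $\tp^e=\varpi$. Then $E\subset\tilde F$. We let $V$ be the ring of integers of $\tilde F$.

\section{Preliminaries}

\subsection{Iwahori-Weyl groups}\label{ssIW}
Let $G'$ be a connected reductive group over $\kappa((u))$, with $\kappa$ finite or algebraically closed. Fix an apartment in the building of $G'_{\rm ad}$ and an alcove $\ba$ in it. We recall the structure of the Iwahori-Weyl group $\W$ (see \cite{HRa}, \cite{Ri1}). We have $\W=W_{\rm aff}\rtimes\Omega$. The affine Weyl group $W_{\rm aff}$ is generated by the simple reflections, i.e.\ the reflections in the walls of $\ba$. The group $\Omega$ is the stabilizer of $\ba$ and is abelian. The length $\ell(w)$ is the number of walls that separate $\ba$ from $w\ba$. Taking linear parts gives a homomorphism $w\mapsto\bar w$ onto the relative Weyl group $W_0$, which is already surjective on $W_{\rm aff}$. Its kernel is abelian, and the elements of the kernel are called translations.

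\begin{lemma}\label{comb}
Let $\Sigma\subset\W$ be a finite set of elements of the same length. Suppose that $sws\in\Sigma$ whenever $w\in\Sigma$ and $s$ is a simple reflection with $ws>w$ or $sw>w$. Then $\Sigma$ consists of translations and is stable under conjugation by $\W$.
\end{lemma}

\begin{proof}
We first claim that if $w\in\Sigma$, $y\in W_{\rm aff}$ and $\ell(wy)=\ell(w)+\ell(y)$, then $y^{-1}wy\in\Sigma$. If $y\ne1$, write $y=sy'$ with $\ell(y')=\ell(y)-1$. Then $ws>w$, so $w'=sws$ is in $\Sigma$. We have $\ell(w'y')=\ell(swy)\geq\ell(wy)-1=\ell(w')+\ell(y')$. The claim follows by induction on $\ell(y)$.

Now fix $w\in\Sigma$ and a point $a\in\ba$. Choose an open Weyl chamber whose closure contains the vector $a-w^{-1}a$. Let $y\in W_{\rm aff}$ be a translation by a vector $\nu$ in this chamber. For $m\geq 0$, every affine root is monotone along the broken line from $w^{-1}a$ through $a$ to $a+m\nu$. This line therefore crosses no wall twice, which means that $\ell(wy^m)=\ell(w)+\ell(y^m)$. So $\Sigma$ contains $y^{-m}wy^m$, which acts by $z\mapsto w(z)+m(\bar w\nu-\nu)$. As $\Sigma$ is finite, $\bar w\nu=\nu$. As $\nu$ is regular, $\bar w=1$. Thus $w$ is a translation.

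It follows that $a$ is the midpoint of $w^{-1}a$ and $wa$, so no wall separates $a$ from both of these points. Hence every simple reflection $s$ satisfies $ws>w$ or $sw>w$, and $\Sigma$ is stable under conjugation by $W_{\rm aff}$. This suffices, because $\W$ acts on the translations through $W_0$.
\end{proof}

\subsection{Schubert varieties}

\subsubsection{} Suppose that $\kappa$ is algebraically closed. For a facet $x$ in the closure of $\ba$, let $P_x$ be the parahoric group scheme over $\kappa[[u]]$ and $\Fl_x=LG'/L^+P_x$ its affine flag variety. Let $W_x$ be the group generated by the simple reflections that fix $x$, and let $\W^x$ be the set of elements $w$ that are shortest in $wW_x$. \emph{We omit the index $x$ when $x=\ba$.}

The orbits of the Iwahori group $\II=L^+P_\ba$ on $\Fl_x$ are the cells $C^x_w$ through the points $w\in\W^x$. The cell $C^x_w$ is an affine space of dimension $\ell(w)$. Its reduced closure is the Schubert variety $S^x_w$, which is projective. The projection $\pi_x:\Fl\to\Fl_x$ is smooth and proper, and its fibers are flag varieties of a reductive group. See \cite[\S 8]{PR} for these facts.

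\begin{thm}\label{FPR} {\rm (\cite{Fa}, \cite[Theorem 8.4, Proposition 9.7]{PR})}
Suppose that $G'$ splits over a tamely ramified extension and that ${\rm char}(\kappa)$ does not divide $|\pi_1(G'_{\rm der})|$.

a) The varieties $S^x_w$ are normal and Cohen-Macaulay.

b) If ${\rm char}(\kappa)>0$ they are Frobenius split, and $S_w$ has a splitting compatible with all $S_{w'}$, $w'\leq w$.

c) The Demazure resolution $f:D_w\to S_w$ given by a reduced expression of $w$ satisfies ${\rm R}f_*\O_{D_w}=\O_{S_w}$.
\end{thm}

\subsubsection{} Keep these hypotheses and take $\kappa=k$. Let ${\rm G}_0(\Fl_x)$ be the direct limit of the Grothendieck groups ${\rm G}_0(Y)$ of coherent sheaves, where $Y$ runs over the reduced finite unions of Schubert varieties. A coherent sheaf on a thickening of such a $Y$ also has a class in this group, by d\'evissage. For $w\in\W^x$, let $\xi^x_w$ be the class of the ideal sheaf of the reduced boundary $S^x_w\setminus C^x_w$ in $S^x_w$. We write $\pi_{x*}$ for the map $\sum_i(-1)^i{\rm R}^i\pi_{x*}$ on Grothendieck groups.

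\begin{prop}\label{Kgroup}
a) The $\xi^x_w$, $w\in\W^x$, form a basis of ${\rm G}_0(\Fl_x)$. If the support of a coherent sheaf $\FF$ is a finite union of cells, then only these cells occur in $[\FF]$, and those of largest dimension occur with positive coefficients.

b) We have $\pi_{x*}\xi_w=\xi^x_w$ if $w\in\W^x$, and $\pi_{x*}\xi_w=0$ otherwise.

c) If $Y\subset\Fl$ is a reduced finite union of Schubert varieties and $\pi_x(Y)$ is its reduced image, then $\pi_{x*}[\O_Y]=[\O_{\pi_x(Y)}]$.
\end{prop}

\begin{proof}
Let $Y\subset\Fl_x$ be a reduced finite union of Schubert varieties, $C=C^x_w$ a cell which is open in $Y$, and $Y'$ its reduced complement. Consider the localization sequence (\cite[\S 7]{Qu})
\[
{\rm G}_1(Y)\to{\rm G}_1(C)\to{\rm G}_0(Y')\to{\rm G}_0(Y)\to{\rm G}_0(C)={\mathbb Z}\to0 .
\]
The first map is onto, because ${\rm G}_1(k)\to{\rm G}_1(C)$ is an isomorphism. The map to $\mathbb Z$ is the length at the generic point of $C$. Part (a) follows by induction on the number of cells.

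The scheme-theoretic intersection of two reduced finite unions of Schubert varieties is reduced. Indeed, we can check this after pulling back by $\pi_x$, and on one connected component of $\Fl$. There both unions lie in a single Schubert variety, and by Theorem \ref{FPR} (b) they are compatible with one splitting. So their intersection is Frobenius split, hence reduced. In particular, $Y'\cap S^x_w$ is the reduced boundary of $S^x_w$, and so $[\O_Y]-[\O_{Y'}]=\xi^x_w$. By induction,
\begin{equation}\label{sumcells}
[\O_Y]=\sum_{C^x_w\subset Y}\xi^x_w .
\end{equation}

Next we show that ${\rm R}\pi_{x*}\O_{S_w}=\O_{\pi_x(S_w)}$ for all $w\in\W$. If $s\in W_x$ is simple and $ws>w$, then $D_{ws}\to D_w$ is a ${\mathbb P}^1$-bundle which commutes with the maps to $\Fl_x$. By Theorem \ref{FPR} (c), neither side changes when $w$ is replaced by $ws$. So we may assume that $w$ is longest in $wW_x$. Then $S_w=\pi_x^{-1}(\pi_x(S_w))$, and the claim holds because the structure sheaf of a flag variety has no higher cohomology.

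Finally, let $\phi$ be the linear map given by the formulas in (b), and let $Y$ be as in (c). For $w\in\W^x$, we have $C_w\subset Y$ if and only if $C^x_w\subset\pi_x(Y)$. Hence (\ref{sumcells}) gives $\phi[\O_Y]=[\O_{\pi_x(Y)}]$. In particular $\phi$ and $\pi_{x*}$ agree on the classes $[\O_{S_w}]$, which span. This proves (b) and (c).
\end{proof}

\section{Loop groups and local models}

\subsection{The definition}\label{ssDef} We recall the construction of \cite[\S\S 2, 3, 5, 6]{PZ}.

\subsubsection{} Let $(H,T_H,B_H)$ be the pinned split form of $G$. The group $G$ is the specialization at $u=\varpi$ of a reductive group $\und G$ over $\O[u^{\pm1}]$. After base change to $\breve\O$,
\[
\und G=\bigl(\Res_{\breve\O[v^{\pm1}]/\breve\O[u^{\pm1}]}H\bigr)^\gamma,\qquad v^e=u .
\]
Here $\gamma$ acts on $H$ by a pinned automorphism, and $\gamma(v)=\zeta v$ for a primitive $e$-th root of unity $\zeta$. The torus $T_H$ gives a maximal torus $\und T$ of $\und G$. The apartments of its split part over $\breve F$, $\breve F((u))$ and $k((u))$ are identified with each other, and so are the Iwahori-Weyl groups. For each facet $x$ there is a smooth affine group scheme $\Gg_x$ over $\breve\O[u]$ which extends $\und G$, and whose base changes to $\breve\O$ (by $u\mapsto\varpi$), $\breve F[[u]]$ and $k[[u]]$ are the parahoric group schemes of $x$. It is defined over $\O_1[u]$ if $\O_1/\O$ is a finite unramified extension whose Frobenius preserves $x$. The group scheme $\Gg$ of the introduction is one of the $\Gg_x$. We fix an alcove $\ba$ whose closure contains its facet, and we only consider facets in the closure of $\ba$.

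Put $G'=\und G\otimes k((u))$, with the maximal torus $T'$ and Borel subgroup $T'U'$ given by the pinning. The Kottwitz homomorphism identifies the group of translations in $\W$ with the coinvariants ${\mathbb X}_\bullet(T_H)_\gamma$. We write $t_\lambda$ for the translation given by $\lambda$, and $\bar\nu$ for the class of a cocharacter $\nu$.

\subsubsection{} For a $V$-algebra $R$, regard $R[[t]]$ as an $\breve\O[u]$-algebra by $u=\varpi+t$, and set
\[
\LL\Gg_x(R)=\Gg_x(R((t))),\quad \LL^+\Gg_x(R)=\Gg_x(R[[t]]),\quad \LL^+_n\Gg_x(R)=\Gg_x(R[t]/t^{n+1}).
\]
The jet groups $\LL^+_n\Gg_x$ are smooth and affine over $V$. Each is an extension of the previous one by a vector group, and $\LL^+\Gg_x$ is their inverse limit. The quotient $\Gr_x=\LL\Gg_x/\LL^+\Gg_x$ is an ind-scheme: a suitable faithful representation of $\Gg_x$ makes it a locally closed sub-ind-scheme of the affine Grassmannian of some ${\rm GL}_N$.

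The special fiber of $\Gr_x$ is $\Fl_x$. Its generic fiber does not depend on $x$, because $u$ is a unit in $\tilde F[[t]]$. The root $v=\tp(1+t/\varpi)^{1/e}$ identifies this fiber with the affine Grassmannian of $H$ over $\tilde F$. Take $\mu\in{\mathbb X}_\bullet(T_H)$ dominant and let $X_\mu$ be the closure of the $L^+H$-orbit of $\mu(t)$. It is a projective variety of dimension $d=\langle2\rho,\mu\rangle$, where $2\rho$ is the sum of the positive roots. Let $M_{x,\mu}$ be the reduced closure of $X_\mu$ in $\Gr_x$, and let $Z_{x,\mu}\subset\Fl_x$ be its special fiber. We drop $\mu$ from the notation when it is fixed. We write $-\mu$ for the inverse conjugacy class.

The scheme $M_x$ is integral and flat over $V$, so $Z_x$ has pure dimension $d$. Closure commutes with flat base change, so $M_{x,\mu}=M_{\Gg,\mu}\otimes_{\O_E}V$ when $\Gg=\Gg_x$. For large $m$, $M_x$ is locally closed in a Grassmannian of the finite free $V$-module $t^{-m}V[[t]]^N/t^mV[[t]]^N$. The group $\LL^+\Gg_x$ acts linearly on this module through a jet group. It preserves $M_x$, since the jet group is flat and preserves $X_\mu$.

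\subsubsection{} Put $\Lambda=W_0\bar\mu$. The $\mu$-admissible set consists of the $w\in\W$ with $w\leq t_\lambda$ for some $\lambda\in\Lambda$. The admissible locus $\A_{x}=\A_{x,\mu}\subset\Fl_x$ is the reduced union of the $L^+P_x$-orbits of these $w$. Equivalently, it is the reduced closure of the union of the orbits $L^+P_x\cdot t_\lambda$, $\lambda\in\Lambda$.

\subsection{First properties}

\subsubsection{}\label{sssExt} If $B$ is a flat $\breve\O[u]$-algebra, then $B=B[u^{-1}]\cap(B\otimes_{\breve\O[u]}\breve F[[u]])$, because this holds for $B=\breve\O[u]$. So a morphism $\Spec B[u^{-1}]\to\und G$ extends to $\Spec B\to\Gg_x$ as soon as it does so over $\breve F[[u]]$. Recall from \cite{BT} that the Iwahori group scheme of $\ba$ maps to the parahoric group scheme of $x$, and that the latter contains the connected N\'eron model of the maximal torus. We obtain three homomorphisms over $\breve\O[u]$:

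(i) $\Gg_\ba\to\Gg_x$, extending the identity. It induces $\pi_x:M\to M_x$, which is the identity on generic fibers and is given by $\pi_x:\Fl\to\Fl_x$ on special fibers.

(ii) $\chi:\Gm\to\Gg_x$, extending the sum of the positive coroots of $H$.

(iii) For $\nu\in{\mathbb X}_\bullet(T_H)$, a map $N_\nu:\Res_{\breve\O[v]/\breve\O[u]}\Gm\to\Gg_x$, extending the norm $a\mapsto\prod_{i=0}^{e-1}\gamma^i(\nu(a))\in\und T$.

The element $v-\tp$ divides $v^e-\varpi=t$, so we can define
\[
n_\nu=N_\nu(v-\tp)\in\LL\Gg_x(V).
\]
Its generic fiber is $\prod_i(\gamma^i\nu)(\zeta^iv-\tp)$ with $v=\tp(1+t/\varpi)^{1/e}$. Here $v-\tp$ is $t$ times a unit of $\tilde F[[t]]$, and the other $\zeta^iv-\tp$ are units. So the generic fiber lies in $\nu(t)T_H(\tilde F[[t]])$. The special fiber is the norm of $\nu(v)$, which represents $t_{\bar\nu}$ by \cite[\S 7]{Ko}. These points, and the first part of the next lemma, go back to \cite{Zhu} and \cite{PZ}.

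\begin{lemma}\label{contain}
a) $\A_x$ is a closed subscheme of $Z_x$, and $M_x$ is projective over $V$.

b) $\pi_x(\A)=\A_x$.
\end{lemma}

\begin{proof}
a) Every $\lambda\in\Lambda$ is $\bar\nu$ for a Weyl conjugate $\nu$ of $\mu$. The section of $\Gr_x$ given by $n_\nu$ lies generically in $X_\mu$, so $t_\lambda\in Z_x$. Since $Z_x$ is closed and $L^+P_x$-stable, it contains $\A_x$. Now $M_x$ is open in its closure $\overline M$ in the Grassmannian above, and they have the same generic fiber. The special fiber of $\overline M$ is connected by Zariski's theorem, and $Z_x$ is a non-empty open subscheme of it which is proper over $k$. So $M_x=\overline M$.

b) The closed set $\pi_x(\A)=\bigcup_\lambda\pi_x(S_{t_\lambda})$ is contained in $\A_x$ and contains all $t_\lambda$. It remains to see that it is stable under the parahoric group $\II\cup\II s\II$ for each simple $s\in W_x$. This group moves $S_{t_\lambda}$ into $S_{t_\lambda}\cup S_{st_\lambda}$. Since $st_\lambda=t_{\bar s\lambda}s$, we have $\pi_x(S_{st_\lambda})=\pi_x(S_{t_{\bar s\lambda}})\subset\pi_x(\A)$.
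\end{proof}

\subsection{Inversion}
For a closed subscheme $Y$ of $\Gr_x$, let $\widetilde Y$ be its preimage in $\LL\Gg_x$. This is an $\LL^+\Gg_x$-torsor over $Y$, so it is the limit of a tower of smooth affine surjections. In particular $\widetilde Y\to Y$ is faithfully flat and formally smooth, and $\widetilde Y$ is reduced if $Y$ is.

\begin{lemma}\label{inversion}
The automorphism $g\mapsto g^{-1}$ of $\LL\Gg_x$ carries the schemes $\widetilde M_{x,\mu}$, $\widetilde Z_{x,\mu}$, $\widetilde\A_{x,\mu}$ onto $\widetilde M_{x,-\mu}$, $\widetilde Z_{x,-\mu}$, $\widetilde\A_{x,-\mu}$ respectively.
\end{lemma}

\begin{proof}
By flatness, $\widetilde M_{x,\mu}$ is the reduced closure of the double coset $L^+H\,\mu(t)\,L^+H$ in the generic fiber. Its inverse is the double coset of $\mu(t)^{-1}$. This proves the first assertion, and the second follows by taking special fibers. Likewise, $\widetilde\A_{x,\mu}$ is the reduced closure of $\bigcup_{\lambda\in\Lambda}L^+P_x\,t_\lambda\,L^+P_x$. The orbit attached to $-\mu$ is $-\Lambda$, because the longest element of the Weyl group of $H$ lies in $W_0$.
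\end{proof}

\section{The special fibers}

In this section we assume $p\nmid|\pi_1(G_{\rm der})|$, so that Theorem \ref{FPR} applies to $G'$.

\begin{thm}\label{main}
For every $x$ and $\mu$, we have $Z_{x,\mu}=\A_{x,\mu}$ as closed subschemes of $\Fl_x$.
\end{thm}

Let us first deduce Theorem \ref{thmA}. The geometric special fiber is reduced by Theorem \ref{main}. Its components are Schubert varieties, which have the stated properties by Theorem \ref{FPR}. The generic fiber $X_\mu$ is normal by the same theorem in characteristic zero. Since $Z_x$ is reduced, the local ring of $M_x$ is a discrete valuation ring at each generic point of $Z_x$, and has depth at least $2$ at the other points of $Z_x$. So $M_x$ is normal by Serre's criterion. Normality and reducedness descend from $V$ to $\O_E$ by faithful flatness.

\subsection{The ideal of the admissible locus}
Set
\[
\NN_{x,\mu}=\ker(\O_{Z_{x,\mu}}\to\O_{\A_{x,\mu}}).
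\]
Let $\Delta_x(\mu)$ be the set of $w\in\W$ whose image in $\Fl_x$ lies in the support of $\NN_{x,\mu}$.

\begin{prop}\label{twofacts}
a) The support of $\NN_{x,\mu}$ is $L^+P_x$-stable. The set $\Delta_x(\mu)$ is finite and stable under $W_x$ on both sides, and $\Delta_x(-\mu)=\Delta_x(\mu)^{-1}$.

b) We have $\pi_{x*}[\NN]=[\NN_x]$ in ${\rm G}_0(\Fl_x)$.
\end{prop}

\begin{proof}
a) By faithful flatness, the preimage in $LG'$ of the support of $\NN_{x,\mu}$ is the support of the ideal of $\widetilde\A_{x,\mu}$ in $\widetilde Z_{x,\mu}$. It is stable under $L^+P_x$ on the right. By Lemma \ref{inversion}, inversion exchanges these supports for $\mu$ and $-\mu$, so they are also stable on the left. Finally, $Z_x$ contains only finitely many cells.

b) We have $\pi_{x*}[\O_\A]=[\O_{\A_x}]$ by Proposition \ref{Kgroup} (c) and Lemma \ref{contain} (b). It remains to show $\pi_{x*}[\O_Z]=[\O_{Z_x}]$. For a coherent sheaf $\FF$ on $M_x$, put
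\[
{\rm sp}(\FF)=[{\rm coker}(\tp:\FF\to\FF)]-[\ker(\tp:\FF\to\FF)]\in{\rm G}_0(\Fl_x).
\]
This is additive by the snake lemma. It vanishes on sheaves killed by $\tp$, hence on sheaves killed by a power of $\tp$. Apply ${\rm R}\pi_{x*}$ to $0\to\O_M\xrightarrow{\tp}\O_M\to\O_Z\to0$. Since $\pi_x:M\to M_x$ is proper and is an isomorphism on generic fibers, we get
\[
\pi_{x*}[\O_Z]=\sum_i(-1)^i\,{\rm sp}({\rm R}^i\pi_{x*}\O_M)={\rm sp}(\O_{M_x})=[\O_{Z_x}].\qedhere
\]
\end{proof}

We need one local statement about $\NN$. Call $\lambda\in{\mathbb X}_\bullet(T_H)_\gamma$ dominant if it pairs non-negatively with the positive relative roots of $G'$. Every $W_0$-orbit contains a dominant element.

\begin{prop}\label{extreme}
If $\lambda$ is dominant and $\ell(t_\lambda)=d$, then $t_\lambda\notin\Delta(\mu)$.
\end{prop}

\begin{proof}
We let $\Gm$ act on $M$ through the cocharacter $\chi$ of \S\ref{sssExt}, and we will apply Lemma \ref{sink}.

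First we construct a chart. Choose a jet group of $\Gg_\ba$ through which the action on $M$ factors. Let $\mathcal U$ be its closed subgroup of elements $g$ with $\lim_{z\to0}\chi(z)g\chi(z)^{-1}=1$. By \cite[Lemma 2.1.5, Proposition 2.1.8]{CGP}, $\mathcal U$ is smooth over $V$, and $\Lie\mathcal U$ is the part of positive weight in the Lie algebra of the jet group. The coordinate ring of $\mathcal U$ is graded in degrees $\geq0$, with $V$ in degree $0$. By smoothness it is a polynomial ring on homogeneous lifts of a basis of the cotangent space at $1$. So $\mathcal U$ is an affine space on which $\Gm$ acts linearly with positive weights. The point $n_\mu$ commutes with $\chi$, so the orbit map ${\mathcal U}\to M$, $g\mapsto gn_\mu$, is equivariant.

We compute its differential at $1$ on the special fiber. Let $n\in T'(k((u)))$ be the special fiber of $n_\mu$, and consider the lattice ${\mathfrak u}=\Lie P_\ba\cap\Lie U'$ in $\Lie U'$. It surjects onto $\Lie{\mathcal U}_k$. The tangent space of $\Fl$ at $n$ is $\Lie G'/\Ad(n)\Lie P_\ba$, so the differential has rank
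\[
\dim_k{\mathfrak u}/({\mathfrak u}\cap\Ad(n){\mathfrak u})\ \geq\ {\rm val}_u\det(\Ad(n)\,|\,\Lie U')\ =\ d .
\]
The last equality holds because the determinant is $2\rho(n)=\prod_i(\zeta^iv)^d=\pm u^d$. Restricting the orbit map to $d$ suitable coordinates, we obtain an equivariant $f:{\mathbb A}^d_V\to M$ as in Lemma \ref{sink}. It sends the origin of the special fiber to $t_{\bar\mu}$.

Now suppose $t_\lambda\in\Delta(\mu)$. Then $C_{t_\lambda}$ is a $d$-dimensional cell in $Z$, hence is open in $Z$. Let $U'^-$ be the unipotent group opposite to $U'$. On $k$-points we have the Iwahori decomposition $\II=(\II\cap U')(\II\cap T')(\II\cap U'^-)$. Since $\lambda$ is dominant, the last two factors fix the point $t_\lambda$. So $C_{t_\lambda}=(\II\cap U')\,t_\lambda$, and $\chi(z)$ contracts this cell to $t_\lambda$ as $z\to0$. By Lemma \ref{sink}, $t_\lambda=t_{\bar\mu}$ and $Z$ is smooth at this point. Near this point $Z$ is therefore equal to the reduced cell $C_{t_{\bar\mu}}$, which lies in $\A$. So $\NN$ vanishes at $t_\lambda$, a contradiction.
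\end{proof}

\subsection{Proof of Theorem \ref{main}}
It is enough to show $\NN=0$. Indeed, then $[\NN_x]=0$ by Proposition \ref{twofacts} (b), and so $\NN_x=0$ by Proposition \ref{Kgroup} (a).

Suppose $\NN\neq0$. Let $r\leq d$ be the dimension of its support, and let $\Sigma(\mu)$ be the non-empty set of elements of length $r$ in $\Delta(\mu)$. By Proposition \ref{twofacts} (a), the number $r$ is the same for $-\mu$, and $\Sigma(-\mu)=\Sigma(\mu)^{-1}$. Write $[\NN]=\sum_wc_w\xi_w$. Propositions \ref{twofacts} (b) and \ref{Kgroup} (b) give
\[
[\NN_x]=\sum_{w\in\W^x}c_w\,\xi^x_w .
\]
Apply Proposition \ref{Kgroup} (a) to both $\NN$ and $\NN_x$. We see that the support of $\NN_x$ has dimension at most $r$, and that
\begin{equation}\label{top}
\text{for $w\in\W^x$ with $\ell(w)\geq r$:}\qquad w\in\Delta_x(\mu)\iff w\in\Sigma(\mu).
\end{equation}
The same holds for $-\mu$.

\smallskip

(I) {\sl The set $\Sigma(\mu)$ is a union of $W_0$-orbits of translations.} We check the hypothesis of Lemma \ref{comb}. Let $w\in\Sigma(\mu)$ and $ws>w$, and take the facet $x$ with $W_x=\{1,s\}$. By (\ref{top}), $w\in\Delta_x(\mu)$. By Proposition \ref{twofacts} (a), the coset $sw^{-1}W_x=\{sw^{-1},sw^{-1}s\}$ is contained in $\Delta_x(-\mu)$. Since $\ell(sw^{-1})=r+1$, the shorter element of this coset has length at least $r$. By (\ref{top}) it lies in $\Sigma(-\mu)$. It thus has length $r$, so it is $sw^{-1}s$. Hence $sws\in\Sigma(\mu)$. If instead $sw>w$, the same argument applies to $w^{-1}$ and $-\mu$.

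\smallskip

(II) {\sl If $x$ is a special vertex of $\ba$, then $\NN_x=0$.} By (I), $\Sigma(\mu)$ contains some $t_\lambda$ with $\lambda$ dominant. So $r<d$ by Proposition \ref{extreme}. Thus $\NN_x$ vanishes at all generic points of $Z_x$. In other words, $Z_x$ is generically reduced and $(Z_x)_{\rm red}=\A_x$. Since $x$ is special, $W_x$ maps onto $W_0$, and the points $t_{\lambda'}$, $\lambda'\in\Lambda$, lie in one orbit of the connected group $L^+P_x$. So $\A_x$ is a single Schubert variety, and it is normal. By Lemma \ref{Hironaka}, $Z_x$ is reduced, i.e.\ $\NN_x=0$.

\smallskip

(III) Let $x$ be a special vertex of $\ba$. The walls of $\ba$ through $x$ bound a Weyl chamber with vertex $x$ which contains $\ba$. By (I), we can choose $w\in\Sigma(\mu)$ such that the translation $w^{-1}$ maps this chamber into itself. Then none of these walls separates $\ba$ from $w^{-1}\ba$, so $w\in\W^x$. By (\ref{top}), $w\in\Delta_x(\mu)$. This contradicts (II). \qed

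\begin{Remark}
{\rm By flatness, Theorem \ref{main} implies that an ample line bundle on $M_x$ has the same Hilbert polynomial on $\A_x$ as on $X_\mu$. This is the consequence of the coherence conjecture that is used as an input in \cite[\S 8]{PZ}.}
\end{Remark}

\section{Nearby cycles and centrality}

Here we prove Theorem \ref{thmB}. There is no assumption on $\pi_1(G_{\rm der})$.

\subsection{The trace functions}

\subsubsection{} Let $E_1$ be the unramified extension of $E$ with residue field $\Fq$, and let $\sigma$ be the Frobenius of $\Fq$. A reductive group over a local field is residually quasi-split, so we may take the alcove $\ba$ to be $\sigma$-stable. The parahoric subgroups of $\Gamma=\und G(\Fq((u)))$ which contain the Iwahori subgroup $K_\ba$ are the groups $K_x=\Gg_x(\Fq[[u]])$, for the $\sigma$-stable facets $x$ in the closure of $\ba$. For these $x$, the loop groups, the schemes $M_{x,\pm\mu}$ and the maps $\pi_x$ are defined over $\O_{E_1}$. In this section we regard them over this base. Lemma \ref{inversion} still holds, by faithfully flat descent from $V$.

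\subsubsection{} Fix a prime $\ell\neq p$. Let $\FF_{\pm\mu}$ be the intersection complex of $X_{\pm\mu}$, normalized to be $\Ql[d](d/2)$ on the open orbit. For $g\in\Gamma$, let $\tau_{x,\mu}(g)$ be the semi-simple trace of Frobenius on the stalk at $gK_x$ of the nearby cycles ${\rm R}\Psi(\FF_\mu)$ of $M_{x,\mu}$. We set $\tau_{x,\mu}(g)=0$ if $gK_x\notin Z_{x,\mu}$. This function is compactly supported and right $K_x$-invariant. We use two standard facts. Nearby cycles commute with proper push-forward and smooth pull-back, compatibly with the Galois action (\cite[XIII]{SGA7}). The semi-simple trace of a proper push-forward is the sum of the semi-simple traces over the rational points of the fiber (\cite[\S 3.1]{HN}).

We give $K_\ba$ volume $1$ and write $h^\vee(g)=h(g^{-1})$. As $\Gamma$ is unimodular, $(h_1*h_2)^\vee=h_2^\vee*h_1^\vee$.

\begin{prop}\label{traces}
a) $\tau_{x,-\mu}=\tau_{x,\mu}^\vee$. In particular, $\tau_{x,\mu}$ is bi-invariant under $K_x$.

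b) $\tau_{x,\mu}=\tau_{\ba,\mu}*1_{K_x}$.
\end{prop}

\begin{proof}
a) Choose $n$ such that $J=\ker(\LL^+\Gg_x\to\LL^+_n\Gg_x)$ acts trivially on $M_{x,-\mu}$, and set $Y=\widetilde M_{x,\mu}/J$. The projection $\alpha:Y\to M_{x,\mu}$ is an $\LL^+_n\Gg_x$-torsor, so it is smooth. By Lemma \ref{inversion}, $g\mapsto g^{-1}\LL^+\Gg_x$ is a formally smooth morphism $\widetilde M_{x,\mu}\to M_{x,-\mu}$. By the choice of $n$, it factors through a morphism $\beta:Y\to M_{x,-\mu}$ of finite type. Every point of $Y$ with values in a ring lifts to $\widetilde M_{x,\mu}$, because $\widetilde M_{x,\mu}\to Y$ is the limit of a tower of torsors under vector groups. So $\beta$ inherits the infinitesimal lifting property, and is smooth.

On the generic fiber of $Y$, both $\alpha^*\FF_\mu$ and $\beta^*\FF_{-\mu}$ are the intersection complex, with the same shift and twist. Hence $\alpha^*{\rm R}\Psi(\FF_\mu)\simeq\beta^*{\rm R}\Psi(\FF_{-\mu})$. Taking stalks at the image of $g\in\widetilde M_{x,\mu}(\Fq)$ gives $\tau_{x,\mu}(g)=\tau_{x,-\mu}(g^{-1})$. For all other $g\in\Gamma$, both sides vanish.

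b) The map $\pi_x$ is proper and is the identity on generic fibers. So the nearby cycles on $M_{x,\mu}$ are the push-forward of those on $M_{\ba,\mu}$. By Lang's theorem, the set of rational points of the fiber of $\Fl\to\Fl_x$ over $gK_x$ is $gK_x/K_\ba$. Thus $\tau_{x,\mu}(g)=\sum_{h\in K_x/K_\ba}\tau_{\ba,\mu}(gh)$.
\end{proof}

\subsection{The Hecke algebra}
Let $\mathcal H$ be the Hecke algebra of $(\Gamma,K_\ba)$ over $\Ql$, and let $\W$ now denote the Iwahori-Weyl group over $\Fq((u))$. The characteristic functions $T_w$ of the double cosets $K_\ba wK_\ba$, $w\in\W$, form a basis of $\mathcal H$. We have $T_wT_{w'}=T_{ww'}$ if $\ell(ww')=\ell(w)+\ell(w')$. For a simple reflection $s$, the function $1+T_s$ is the characteristic function of a parahoric subgroup. See \cite{Ri1}, \cite{Vi}.

\begin{lemma}\label{center}
An element of $\mathcal H$ that commutes with $T_s$ for all simple reflections $s$ is central.
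\end{lemma}

\begin{proof}
Let $\mathcal C$ be the space of such elements. Take $0\neq z=\sum c_wT_w\in\mathcal C$, and call the largest length $r$ that occurs the degree of $z$. If $\ell(w)=r$ and $ws>w$, then comparing the coefficients of $T_{ws}$ in $zT_s=T_sz$ gives $c_w=c_{sws}$. The same holds if $sw>w$. In both cases $\ell(sws)\geq r$. So for each $c\neq0$, the set of $w$ of length $r$ with $c_w=c$ satisfies the hypothesis of Lemma \ref{comb}. It is therefore stable under conjugation.

For $\omega\in\Omega$, let $\theta$ be conjugation by $T_\omega$, so that $\theta(T_w)=T_{\omega w\omega^{-1}}$. It preserves $\mathcal C$, and by the above $\theta-1$ lowers degrees on $\mathcal C$. Hence $(\theta-1)^{r+1}z=0$. On the other hand $\theta$ has finite order, since $\Omega$ is abelian and $\omega$ permutes the finitely many simple reflections. In characteristic zero this gives $\theta(z)=z$. The $T_s$ and the $T_\omega$ generate $\mathcal H$, so $z$ is central.
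\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For every $\sigma$-stable $x$, Proposition \ref{traces} gives
\[
1_{K_x}*\tau_{\ba,\mu}=(\tau_{\ba,-\mu}*1_{K_x})^\vee=\tau_{x,-\mu}^\vee=\tau_{x,\mu}=\tau_{\ba,\mu}*1_{K_x}.
\]
So $\tau_{\ba,\mu}$ commutes with every $1+T_s$, and it is central in $\mathcal H$ by Lemma \ref{center}. A compactly supported function which is bi-invariant under $K_x$ lies in $\mathcal H$ and commutes with $1_{K_x}$. It therefore commutes with $\tau_{x,\mu}=\tau_{\ba,\mu}*1_{K_x}$.
\end{proof}

\section{Appendix: Schemes over a discrete valuation ring}

In this section $Y$ is an integral closed subscheme of a projective space over $V$, flat of relative dimension $d$.

\begin{lemma}\label{sink}
Suppose that $Y$ is stable under a linear action of $\Gm$. Let $\Gm$ act linearly on ${\mathbb A}^d_V$ with positive weights, and let $o$ be the origin of ${\mathbb A}^d_k$. Let $f:{\mathbb A}^d_V\to Y$ be an equivariant morphism such that $f_k$ has injective differential at $o$.

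a) The morphism $f$ is an open immersion.

b) Let $y\in Y(k)$ be a fixed point. Suppose that $y$ has a $\Gm$-stable open neighborhood $C$ in $Y_k$ with $\lim_{z\to0}z\cdot c=y$ for all $c\in C(k)$. Then $y=f(o)$.
\end{lemma}

\begin{proof}
Given a fixed point in $Y(k)$ and a stable closed subset which does not contain it, there is a homogeneous form which is an eigenvector for $\Gm$, vanishes on the subset, and does not vanish at the point. So the point has a stable affine open neighborhood that avoids the subset. We grade the functions on such a neighborhood by giving $h$ degree $m$ if $h(z\cdot c)=z^mh(c)$.

a) Let $U$ be a stable affine neighborhood of $f(o)$. The complement of $f^{-1}(U)$ is defined by a graded ideal of $V[z_1,\dots,z_d]$. This ideal contains a homogeneous element which does not vanish at $o$, that is, a unit of $V$. So $f$ maps into $U$. The image of $\O(U)$ in $V[z_1,\dots,z_d]$ is a graded subalgebra. Put $J=(z_1,\dots,z_d)$. By the assumption on the differential and Nakayama's lemma, the part of positive degree of this subalgebra surjects onto $J/J^2$. By induction on the degree, the subalgebra is the whole ring. So $f:{\mathbb A}^d_V\to U$ is a closed immersion. It is an isomorphism, because $U$ is integral of the same dimension.

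b) Let $U'=\Spec R$ be a stable affine neighborhood of $y$ with $U'_k\subset C$. If $h\in R$ has degree $m<0$ and $c\in U'(k)$, then $z^mh(c)$ is regular at $z=0$, so $h(c)=0$. Hence $h$ is nilpotent modulo $\tp$. Since $R$ has finitely many homogeneous generators, the grading of $R/\tp R$ is bounded below. So $R_m=\tp R_m$ for $m\ll0$, and $R_m=0$ for these $m$ by Krull's intersection theorem. As $R$ is a domain, $R_m=0$ for all $m<0$.

Therefore $c\mapsto\lim_{z\to0}z\cdot c$ is a morphism $U'\to U'$. By (a), it maps the dense open subset $U\cap U'$ into the closed subscheme $f(0)\simeq\Spec V$ of $Y$. So it maps all of $U'$ into $f(0)$. Since it fixes $y$, we get $y=f(o)$.
\end{proof}

The last statement is a form of Hironaka's lemma (cf. \cite[5.12.8]{EGA}).

\begin{lemma}\label{Hironaka}
Suppose that $Y_k$ is generically reduced and that $(Y_k)_{\rm red}$ is irreducible and normal. Then $Y_k$ is reduced.
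\end{lemma}

\begin{proof}
The normalization $\nu:Y'\to Y$ is finite, since $V$ is complete. It is an isomorphism over the generic point of $Y_k$, where the local ring of $Y$ is a discrete valuation ring with uniformizer $\tp$. Every component of $Y'_k$ has dimension $d$, so it dominates $Y_k$. Hence $Y'_k$ is irreducible and generically reduced. It has no embedded points because $Y'$ is normal, so it is integral. Thus $Y'_k\to(Y_k)_{\rm red}$ is finite and birational, and it is an isomorphism by normality. So $\O_Y\to\nu_*\O_{Y'}$ is surjective modulo $\tp$. By Nakayama's lemma and the properness of $Y$, it is surjective. Hence $Y=Y'$, and $Y_k$ is reduced.
\end{proof}

\end{document}
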